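\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pty}[thm]{Property}
\newtheorem{csq}[thm]{Consequence}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Zgr}{Z_{\mathrm{gr}}}
\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
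\newcommand{\Per}{\textup{\textbf{(P)}}}
\newcommand{\cnd}[1]{\textup{\textbf{(C#1)}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of a characterisation of (Fg)]
{A short proof of the combinatorial characterisation of (Fg) for $d$-Koszul and $(D,A)$-stacked monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jawad, Snashall and Taillefer characterised the $d$-Koszul and $(D,A)$-stacked monomial algebras with \Fg, both by their relations and by the graded centre of their Yoneda algebra. We give a short proof of their theorem, by showing that each of their conditions says that the paths indexing the minimal projective resolution have a common period. The proof works over any field and includes the previously excluded case $D=2A$ with $A>1$.
\end{abstract}

\maketitle

\section*{Introduction}

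Let $K$ be a field and let $\Lambda$ be a finite dimensional $K$-algebra, with radical $\rrad$ and Yoneda algebra $E(\Lambda)=\Ext^*_\Lambda(\Lambda/\rrad,\Lambda/\rrad)$. The Hochschild cohomology ring $\HH^*(\Lambda)$ acts on $E(\Lambda)$, and this action underlies the support varieties of Snashall and Solberg \cite{SS}. By \cite{EHSST}, these varieties behave much like those of finite groups under the following hypothesis.
\begin{quote}
\Fg\quad $E(\Lambda)$ is finitely generated as a module over some graded subalgebra $H\subseteq\HH^*(\Lambda)$ which is commutative and Noetherian and has $H^0=\HH^0(\Lambda)$.
\end{quote}

One would like to decide whether \Fg{} holds without computing $\HH^*(\Lambda)$. For Koszul algebras, Erdmann and Solberg \cite{ES} reduced the question to the graded centre $\Zgr(E(\Lambda))$. For monomial algebras, Dotsenko, G\'elinas and Tamaroff \cite{dgt} used the $A_\infty$-centre $Z_\infty(E(\Lambda))$ of \cite{BG} to prove that \Fg{} is equivalent to being Gorenstein. Jawad, Snashall and Taillefer \cite{JST} then gave a very explicit criterion for the $(D,A)$-stacked monomial algebras of Green and Snashall \cite{GS}. Taking $(D,A)=(d,1)$, this class contains the monomial algebras that are $d$-Koszul in the sense of Berger \cite{berger}.

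Our purpose is to give a short proof of their criterion. For a $(D,A)$-stacked monomial algebra $\Lambda$, the conditions in question are the following, labelled as in \cite{JST}.
\begin{enumerate}
\item[\cnd1] \Fg{} holds for $\Lambda$.
\item[\cnd2] The relations of $\Lambda$ satisfy Condition~\ref{cond:comb} below, on loops and closed trails.
\item[\cnd3] The ring $\Zgr(E(\Lambda))$ is Noetherian, and $E(\Lambda)$ is a finitely generated module over it.
\item[\cnd4] $E(\Lambda)$ is a finitely generated module over $\Zgr(E(\Lambda))$.
\item[\cnd5] The ring $Z_\infty(E(\Lambda))$ is Noetherian, and $E(\Lambda)$ is a finitely generated module over it.
\item[\cnd6] $\Lambda$ is Gorenstein, that is, it has finite injective dimension on both sides.
\end{enumerate}
The main result of \cite{JST} (Theorems 2.8 and 3.10 in the arXiv version) assumes that $\operatorname{char}K\neq2$, and that $D\neq2A$ if $A>1$. It states that \cnd4$\Rightarrow$\cnd2$\Rightarrow$\cnd1, and that \cnd1--\cnd4 are equivalent if $K$ is algebraically closed. Conditions \cnd5 and \cnd6 are added there by means of \cite{dgt}. We prove that all six are equivalent, with none of these restrictions.

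In \cite{JST}, the implication \cnd2$\Rightarrow$\cnd1 rests on the presentation of $\HH^*(\Lambda)$ modulo nilpotence from \cite{GS}, followed by a case analysis. The implication \cnd4$\Rightarrow$\cnd2 rests on a description of $E(\Lambda)$ inside a generalised Koszul dual, and on finding the central elements that lie on each loop and closed trail. We replace all of this by a single intermediate condition on the set $\R$ of paths that index the minimal resolution of $\Lambda/\rrad$.
\begin{quote}
\Per\quad The paths in $\R$, read as words in the arrows, have a common period.
\end{quote}
If \Per{} holds, then the multiplication map is a Hochschild cocycle in a suitable degree, and this one class gives \Fg. If \cnd4 holds, then each long path in $\R$ has the form $uy=yu'$ with $u$ of bounded length, and this gives \Per. A pumping argument shows that \Per{} is a restatement of \cnd2. The only homological input is the general background in Section~\ref{sec:background}. In particular, the theorem of \cite{dgt} is not used.

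Several ingredients have precedents. Green, Snashall and Solberg \cite{GSS} used the equation $uy=yu'$ in their analysis of central elements of $E(\Lambda)$ by closed walks. Our cocycle has the same shape as those attached to individual trails in \cite[Theorem 3.4]{GS}. A single periodicity class, and a description of the long paths in $\R$, were obtained for Gorenstein monomial algebras in \cite{dgt} from perfect paths and $A_\infty$-structures. For quadratic monomial algebras, the equivalence of \cnd2 and \cnd6 is in essence \cite[Proposition 5.5]{CSZ}. Our contribution is to isolate \Per{} and to connect it directly with the other conditions.

Section~\ref{sec:background} collects the facts that we quote. The equivalence of \cnd1--\cnd4 is proved in Section~\ref{sec:main}, and Section~\ref{sec:extension} adds \cnd5 and \cnd6.

\subsubsection*{General assumptions}
The field $K$ is arbitrary. From now on $\Lambda=K\cQ/I$, where $\cQ$ is a finite quiver and $I$ is an admissible ideal with a minimal generating set $\rho$ consisting of paths. A \emph{relation} is an element of $\rho$. Modules are finite dimensional right modules, and $\Lambda_0=\Lambda/\rrad$. Paths are read from left to right. A path $w$ has origin $\mo(w)$, terminus $\mt(w)$ and length $\ell(w)$, and $\cQ_j$ is the set of paths of length $j$.

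\section{Background on the cohomology of monomial algebras}\label{sec:background}

\subsection{Overlaps}\label{subsec:overlaps}
Put $\R^0=\cQ_0$ and $\R^1=\cQ_1$, and call each arrow its own \emph{tail}. For $n\ge1$, the set $\R^{n+1}$ consists of the paths $Ru$ such that $R\in\R^n$ and, if $t$ is the tail of $R$,
\[u\notin I,\qquad tu\in I,\qquad\text{no proper prefix of $tu$ lies in $I$.}\]
The tail of $Ru$ is $u$. Thus $\R^2=\rho$, and every path in $\R^n$ with $n\ge2$ ends with a relation. We put $\R=\bigcup_{n\ge0}\R^n$.

By \cite{GHZ}, $\Lambda_0$ has a minimal projective resolution $(P^*,b^*)$ with $P^n=\bigoplus_{R\in\R^n}\mt(R)\Lambda$. If $[R]$ denotes the generator indexed by $R$, the differential is $[Ru]\mapsto[R]u$, where $u$ is the tail of $Ru$.

\subsection{The Ext algebra}
Identify $R\in\R^n$ with the map $P^n\to\Lambda_0$ that sends $[R]$ to $\mt(R)$ and the other generators to $0$. Then $\R^n$ is a basis of $\Ext_\Lambda^n(\Lambda_0,\Lambda_0)$. We denote the Yoneda product by a dot and write it in the order in which paths are concatenated; none of our conditions depends on this choice of order.

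\begin{pty}[{\cite{GZ}; see also \cite[Section 1]{GSS}}]\label{pty:product}
For $u\in\R^m$ and $v\in\R^n$, the product $u\cdot v$ is the path $uv$ if $uv\in\R^{m+n}$, and is $0$ otherwise.
\end{pty}

The graded centre $\Zgr(E(\Lambda))$ is spanned by the homogeneous $z$ such that $z\cdot y=(-1)^{|y||z|}y\cdot z$ for all homogeneous $y$, where $|z|$ is the degree of $z$.

\subsection{The Hochschild cohomology ring}
For a module $M$, the functor $M\otimes_\Lambda-$ induces a homomorphism of graded algebras $\varphi_M\colon\HH^*(\Lambda)\to\Ext_\Lambda^*(M,M)$. The action in \Fg{} is given by $\varphi=\varphi_{\Lambda_0}$.

\begin{pty}[{\cite[Section 1]{SS}}]\label{pty:central}
The ring $\HH^*(\Lambda)$ is graded commutative, and its actions on $\Ext^*_\Lambda(M,N)$ through $\varphi_M$ and through $\varphi_N$ agree up to the Koszul sign. In particular, $\operatorname{Im}\varphi\subseteq\Zgr(E(\Lambda))$.
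\end{pty}

Bardzell's minimal bimodule resolution $(\cP^*,\partial^*)$ of $\Lambda$ \cite{B} has terms $\cP^n=\bigoplus_{R\in\R^n}\Lambda\mo(R)\otimes_K\mt(R)\Lambda$, and $\Lambda_0\otimes_\Lambda\cP^*=P^*$. We need only its odd differentials. Each $R\in\R^{2m+1}$ factors uniquely as $R=w\alpha=\beta w'$ with $w,w'\in\R^{2m}$ and paths $\alpha,\beta$, and
\begin{equation}\label{eq:bardzell}
\partial^{2m+1}\bigl(\mo(R)\otimes\mt(R)\bigr)=\mo(w)\otimes\alpha-\beta\otimes\mt(w'),
\end{equation}
the two terms lying in the summands indexed by $w$ and $w'$ respectively.

\section{Characterisations of \Fg{} for $(D,A)$-stacked monomial algebras}\label{sec:main}

\subsection{Notation and first properties}
Let $D>A\ge1$. We assume from now on that $\Lambda$ is \emph{$(D,A)$-stacked}. This means that, for all $m\ge1$, the paths in $\R^{2m}$ have length $mD$ and those in $\R^{2m+1}$ have length $mD+A$. We say that a subpath is \emph{at position $i$} in a path if it is preceded by exactly $i$ arrows.

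The next two lemmas are variants of facts in \cite[Section 3]{GS} and \cite[Section 3.1]{JST}. We derive them from the definition.

\begin{lem}\label{lem:positions}
If a path has relations at positions $i$ and $j$, with $i<j<i+D$, then $A$ divides $j-i$ and there are relations at all the positions $i,i+A,\dots,j$.
\end{lem}

\begin{proof}
Let $k\le j$ be the first position after $i$ at which there is a relation. The subpath covered by the relations at $i$ and $k$ lies in $\R^3$, so it has length $D+A$, and $k=i+A$. If $k<j$, repeat with $k$ in place of $i$.
\end{proof}

A path in $\R^4$ has relations at positions $A$ and $D$. So if $A$ does not divide $D$, then $\R^4$ is empty and $\Lambda$ has finite global dimension. In that case \cnd2 is regarded as void, as in \cite{JST}, and the other conditions hold trivially. We therefore assume that $D=dA$ for an integer $d\ge2$.

\begin{dfn}
Let $w=\alpha_1\cdots\alpha_n$ be a path with all $\alpha_i\in\cQ_A$. We call the $\alpha_i$ the \emph{blocks} of $w$, and the products of $d$ consecutive blocks its \emph{windows}. The path $w$ is \emph{saturated} if $n\ge d$ and every window is a relation.
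\end{dfn}

\begin{lem}\label{lem:saturated}
\begin{enumerate}[\upshape(a)]
\item \textup{(Gluing.)} If $u\alpha$ and $\alpha v$ are saturated, with $\alpha\in\cQ_A$, then so is $u\alpha v$.
\item For $m\ge1$, the sets $\R^{2m}$ and $\R^{2m+1}$ consist of all saturated paths of length $mD$ and $mD+A$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{lem:positions} to the last window of $u\alpha$ and the first window of $\alpha v$.

(b) The statement holds for $\R^2=\rho$. Assume it for $\R^n$, where $n\ge2$. If $Ru\in\R^{n+1}$ has tail $u$, then $R$ and $Ru$ both end with a relation, and $0<\ell(u)<D$. As $R$ is saturated, so is $Ru$, by Lemma~\ref{lem:positions}.

Conversely, a saturated path of the length prescribed for $\R^{n+1}$ has the form $Ru$ with $R\in\R^n$ and $\ell(u)<D$, so $u\notin I$. Let $t$ be the tail of $R$. If $n\ge3$, then $\ell(tu)=D$, so $tu$ is the last window of $Ru$ and is a relation. If $n=2$, then $tu$ ends with the second window of $Ru$, and contains no other relation by Lemma~\ref{lem:positions}. In both cases $Ru\in\R^{n+1}$.
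\end{proof}

Cutting a path after $mD$ arrows and using Property~\ref{pty:product}, we obtain the following.

\begin{csq}\label{csq:factor}
If $m\ge1$ and $n\ge2m+2$, then every $R\in\R^n$ factors in $E(\Lambda)$ as $R=w\cdot v$ with $w\in\R^{2m}$ and $v\in\R^{n-2m}$.
\end{csq}

\subsection{The combinatorial condition and periodicity}
A \emph{closed $A$-trail} is a closed path $T=\alpha_1\cdots\alpha_n$, with $n\ge1$, whose blocks $\alpha_i\in\cQ_A$ are distinct. It is an \emph{$A$-loop} if $n=1$. Reading subscripts modulo $n$, put
\[\rho_T=\{\alpha_i\alpha_{i+1}\cdots\alpha_{i+d-1}\mid1\le i\le n\}.\]
A \emph{rotation} of a closed path is obtained by permuting its arrows cyclically.

\begin{cond}[{\cite[Conditions 2.4 and 3.6]{JST}}]\label{cond:comb}
Condition \cnd2 consists of the following two requirements.
\begin{enumerate}[(1)]
\item Every $A$-loop has a rotation $c$ such that $c^d\in\rho$, while neither $c^{d-1}\beta$ nor $\beta c^{d-1}$ is a relation for any $\beta\in\cQ_A\setminus\{c\}$.
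\item If $T=\alpha_1\cdots\alpha_n$ is a closed $A$-trail with $n\ge2$ and $\rho_T\subseteq\rho$, then every relation that begins or ends with some $\alpha_i$ lies in $\rho_T$.
\end{enumerate}
\end{cond}

Loops need no separate treatment, by the next lemma.

\begin{lem}\label{lem:loops}
Requirement \textup{(1)} is equivalent to the statement of \textup{(2)} for $n=1$.
\end{lem}

\begin{proof}
A high power of an $A$-loop contains a relation, which must be $c^d$ for a rotation $c$. This rotation is unique, since by Lemma~\ref{lem:positions} distinct positions of relations differ by at least $A$. Hence (1) says that, for every $A$-loop $c$ with $c^d\in\rho$, there is no relation $c^{d-1}\beta$ or $\beta c^{d-1}$ with $\beta\ne c$. As $d\ge2$, this follows from (2) for $n=1$.

Conversely, let $c^d\in\rho$, and let $r\ne c^d$ be a relation beginning with $c$. By gluing, $c^{d-1}r$ is saturated. So $c^{d-1}\beta\in\rho$, where $\beta$ is the first block of $r$ other than $c$. If $r$ ends with $c$, use $rc^{d-1}$ in the same way.
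\end{proof}

A path with arrows $a_1,\dots,a_l$ has \emph{period} $p\ge1$ if $a_i=a_{i+p}$ for $1\le i\le l-p$; this is automatic if $p\ge l$. For non-trivial paths $u$ and $y$, the path $uy$ has period $\ell(u)$ exactly when it begins with $y$. Condition \Per{} says that some $p\ge1$ is a period of every path in $\R$. A multiple of a period is a period, so
\begin{equation}\label{eq:bounded}
\text{\Per{} holds if, for some $M$, all but finitely many paths in $\R$ have a period at most $M$.}
\end{equation}
Indeed, enlarge $M$ beyond the lengths of the exceptions and take $p=M!$.

\begin{prop}\label{prop:comb}
Conditions \cnd2 and \Per{} are equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:loops}, \cnd2 is the statement of (2) for all $n\ge1$.

Assume \Per, with common period $p$. Let $T=\alpha_1\cdots\alpha_n$ be a closed $A$-trail with $\rho_T\subseteq\rho$, and let $r$ be a relation beginning with a block of $T$. Permuting the blocks cyclically, we may take this block to be $\alpha_1$. Gluing $T^{pd}\alpha_1$ to $r$ shows that $T^{pd}r$ is saturated. Its length is a multiple of $D$, so it lies in $\R$. It therefore has period $\ell(T^{pd})$, a multiple of $p$. Hence it begins with $r$, and $r\in\rho_T$. If $r$ ends with a block of $T$, say $\alpha_n$, the same argument shows that $rT^{pd}$ ends with $r$, and again $r\in\rho_T$.

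Now assume \cnd2. Put $N=|\cQ_A|$, and let $w$ be a saturated path with more than $N+2d$ blocks. Among the blocks other than the first $d$ and the last $d$, two are equal. A closest such pair gives
\[w=xT\alpha_1y,\]
where $T=\alpha_1\cdots\alpha_n$ is a closed $A$-trail and each of $x,y$ has at least $d$ blocks. If $xT^k\alpha_1y$ is saturated, then gluing its prefix $xT^k\alpha_1$ to the suffix $T\alpha_1y$ of $w$ shows that $xT^{k+1}\alpha_1y$ is saturated. So these paths are saturated for all $k\ge1$, and $\rho_T\subseteq\rho$.

By (2), the window of $w$ that starts just after $x$ lies in $\rho_T$. If a window lies in $\rho_T$, then the next one begins with some $\alpha_i$ and the previous one ends with some $\alpha_i$, because $d\ge2$. By (2) again, every window of $w$ lies in $\rho_T$. Thus any two consecutive blocks of $w$ have the form $\alpha_i\alpha_{i+1}$. As the $\alpha_i$ are distinct, $w$ has period $nA\le NA$. Now \Per{} follows from \eqref{eq:bounded}.
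\end{proof}

\subsection{Periodicity is sufficient for \Fg}

\begin{prop}\label{prop:sufficient}
If \Per{} holds, with common period $p$, then there is a class $\chi\in\HH^{2p}(\Lambda)$ such that $E(\Lambda)$ is a finitely generated $K[\chi]$-module.
\end{prop}

\begin{proof}
Each $w\in\R^{2p}$ has length $pD$ and period $p$. It is therefore the $D$-th power of a path, and is closed since $D\ge2$. Let $\chi\colon\cP^{2p}\to\Lambda$ be the multiplication map $\lambda\otimes\mu\mapsto\lambda\mu$ on every summand. By \eqref{eq:bardzell}, $\chi\partial^{2p+1}$ sends the generator indexed by $R=w\alpha=\beta w'$ to $\alpha-\beta$. As $R$ has period $\ell(w)$, it begins with $\alpha$, so $\alpha=\beta$. Hence $\chi$ is a cocycle, and its class satisfies
\[\varphi(\chi)=\sum_{u\in\R^{2p}}u.\]

Let $R\in\R^n$ with $n\ge4p$. By Consequence~\ref{csq:factor}, $R=w\cdot v$ with $w\in\R^{2p}$ and $v\in\R^{n-2p}$, so that $\ell(v)\ge pD$. If $u\in\R^{2p}$ and $u\cdot v\neq0$, then $uv\in\R$ has period $pD=\ell(u)$, so $u$ is the prefix of $v$ of length $pD$. Thus $w$ is the only such $u$, and $R=\varphi(\chi)\cdot v$. By induction on $n$, the finite set $\bigcup_{n<4p}\R^n$ generates $E(\Lambda)$ over $K[\chi]$.
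\end{proof}

\subsection{Conditions equivalent to \Fg}

\begin{thm}\label{thm:main}
For a finite dimensional $(D,A)$-stacked monomial algebra $\Lambda$ over any field, the conditions \cnd1, \cnd2, \cnd3, \cnd4 and \Per{} are equivalent. In particular, this holds for $d$-Koszul monomial algebras with $d\ge2$.
\end{thm}

One more implication is needed.

\begin{prop}\label{prop:necessary}
Condition \cnd4 implies \Per.
\end{prop}

\begin{proof}
Put $Z=\Zgr(E(\Lambda))$, and choose $m\ge1$ such that the $Z$-module $E(\Lambda)$ is generated in degrees less than $2m$. Let $R\in\R^n$ with $n\ge2m+2$, and write $R=w\cdot v$ with $w\in\R^{2m}$. Then $w$, and hence also $R$, is a linear combination of products $z\cdot y$, where $y\in\R$ and $z\in Z$ is homogeneous with $1\le|z|\le2m$. So the basis element $R$ has a non-zero coefficient in one such product
\[z\cdot y=\pm\,y\cdot z.\]
By Property~\ref{pty:product}, we have $R=uy=yu'$ as paths, for some $u,u'\in\R^{|z|}$. Therefore $R$ has period $\ell(u)$, where $1\le\ell(u)\le mD$, and \eqref{eq:bounded} applies.
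\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \Per, and take $\chi$ from Proposition~\ref{prop:sufficient}. Since $\chi$ has positive even degree, the algebra $H=\HH^0(\Lambda)[\chi]$ is commutative and Noetherian with $H^0=\HH^0(\Lambda)$, and \cnd1 holds. Also $K[\varphi(\chi)]\subseteq\Zgr(E(\Lambda))\subseteq E(\Lambda)$ by Property~\ref{pty:central}, and $E(\Lambda)$ is a Noetherian $K[\varphi(\chi)]$-module. This gives \cnd3.

Next, \cnd1 implies \cnd4 by Property~\ref{pty:central}, and \cnd3 implies \cnd4 trivially. Finally, \cnd4 implies \Per{} by Proposition~\ref{prop:necessary}, and \Per{} is equivalent to \cnd2 by Proposition~\ref{prop:comb}.
\end{proof}

\begin{example}
Let $\cQ$ have arrows $a\colon1\to2$, $b\colon2\to1$, $c\colon1\to3$ and $e\colon3\to4$. If $\rho=\{abab\}$, then $\R^n=\{(ab)^n\}$ for $n\ge2$, so $2$ is a common period and \Fg{} holds. If $\rho=\{abab,abce\}$, then $\R^n=\{(ab)^n,(ab)^{n-1}ce\}$ for $n\ge2$. The second path has no period less than $2n$, so \Fg{} fails. Both algebras are $(4,2)$-stacked, so here $D=2A$.
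\end{example}

\section{Extension to the $A_\infty$-centre and the Gorenstein property}\label{sec:extension}

The equivalence of \cnd5 and \cnd6 with \Fg{} is known for all monomial algebras \cite{dgt}. For stacked algebras it also follows quickly from Section~\ref{sec:main}. All that we use about the $A_\infty$-centre is that it is a graded subalgebra of $E(\Lambda)$ with
\begin{equation}\label{eq:sandwich}
\operatorname{Im}\varphi\subseteq Z_\infty(E(\Lambda))\subseteq\Zgr(E(\Lambda));
\end{equation}
see \cite{BG} and \cite[Section 3]{dgt}.

\begin{corollary}
The conditions in Theorem~\ref{thm:main} are also equivalent to \cnd5 and to \cnd6.
\end{corollary}

\begin{proof}
By \eqref{eq:sandwich}, \cnd5 implies \cnd4, and \Per{} implies \cnd5 exactly as it implies \cnd3.

To see that \Per{} implies \cnd6, we follow the argument of \cite{EHSST}. By Proposition~\ref{prop:sufficient}, Property~\ref{pty:central} and induction on the lengths of $M$ and $N$, each $\Ext_\Lambda^*(M,N)$ is a finitely generated $K[\chi]$-module. If $M$ is injective or $N$ is projective, then $\varphi_M(\chi)=0$ or $\varphi_N(\chi)=0$, so $\Ext_\Lambda^*(M,N)$ is finite dimensional. Thus injective modules have finite projective dimension and projective modules have finite injective dimension, which is \cnd6.

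Finally, assume \cnd6 and choose $m\ge1$ with $\Ext_\Lambda^{2m+1}(\Lambda_0,\Lambda)=0$. Let $T=\alpha_1\cdots\alpha_n$ be a closed $A$-trail with $n\ge1$ and $\rho_T\subseteq\rho$. Suppose that a relation $r\notin\rho_T$ begins with a block of $T$, say $\alpha_1$. The paths $T^{md}r$ and $T^{md+d}$ are saturated, and $r$ is not a prefix of $T^d$. Let $\alpha\ne\beta$ be the first blocks at which the two paths differ, and let $w$ be the product of the $md$ preceding blocks. Then $w\in\R^{2m}$ and $w\alpha,w\beta\in\R^{2m+1}$.

Let $f\colon P^{2m+1}\to\Lambda$ send $[w\alpha]$ to $\alpha$ and the other generators to $0$. This is a cocycle, because $\alpha t$ is a relation whenever $w\alpha t\in\R^{2m+2}$. Hence $f=g\circ b^{2m+1}$ for some $g\colon P^{2m}\to\Lambda$, and $\lambda=g([w])$ satisfies $\lambda\alpha=\alpha$ and $\lambda\beta=0$. Let $k\in K$ be the coefficient of $\mt(w)$ in $\lambda$. Comparing terms of length $A$ gives $k\alpha=\alpha$ and $k\beta=0$. This is impossible, since $\alpha$ and $\beta$ have length less than $D$ and so are non-zero in $\Lambda$.

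For relations ending with a block of $T$, apply the same argument to $\Lambda^{\mathrm{op}}$. This algebra is Gorenstein, and the resolution $\cP^*\otimes_\Lambda\Lambda_0$ shows that it is $(D,A)$-stacked. By Lemma~\ref{lem:loops}, \cnd2 holds.
\end{proof}

\end{document}
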